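\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Cb}{\mathrm{Cb}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cC}{\mathscr{C}}
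\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ti}{\tau^{\mathrm{i}}}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}

\title{On the cubes functor and the Gray tensor product of $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaitsgory and Rozenblyum conjectured, and Loubaton and Ruit proved, that the Gray tensor product of $(\infty,2)$-categories can be recovered from the cartesian product of double $\infty$-categories. We prove the corresponding formula for $(\infty,n)$-categories, for all $1\leq n\leq\omega$, and show that the comparison is unique. More generally, we classify the operations obtained by placing several $(\infty,n)$-categories along arbitrary directions of a multiple $\infty$-category and taking their product. A system of Koszul signs is a complete invariant. This determines the least number of directions that computes a Gray tensor product with a given number of factors.
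\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An $(\infty,2)$-category $\cC$ gives rise to three double $\infty$-categories: its horizontal inclusion $\cC_h$, its vertical inclusion $\cC_v$, and the double $\infty$-category $\Sq(\cC)$ of lax squares. Gaitsgory and Rozenblyum \cite[Proposition 10.4.5.4]{GR} predicted that these determine the Gray tensor product, through a natural equivalence
\begin{equation}\label{eq:GR}
\map(\cC_h\times\cD_v,\Sq(\cE))\simeq\map(\cC\otimes\cD,\cE).
\end{equation}
This was the last of their eight conjectures to be settled. Loubaton and Ruit \cite[Theorem 4.1]{LR} proved that the equivalence exists and is unique. The purpose of this paper is to extend their theorem to all dimensions and to any number of factors, and to find out what happens when $h$ and $v$ are replaced by other choices of directions.

We first describe the results informally, and postpone the definitions to the body of the paper.

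\subsection{The cubes functor.}
Let $L$ be a linearly ordered set. An \emph{$L$-uple $\infty$-category} is a multisimplicial space, with one direction for each element of $L$, that satisfies the Segal condition in every direction. For an $(\infty,n)$-category $\cE$, the lax cubes in $\cE$ form such an object:
\[
\Cb(\cE)_{k}=\map\Bigl(\bigotimes_{t\in L}[k_t],\,\cE\Bigr).
\]
When $L$ has two elements, this is $\Sq(\cE)$. The functor $\Cb$ has a left adjoint $\Gr$.

An $(\infty,n)$-category $\cC$ also has an inclusion $\cC_\sigma$ for each injection $\sigma\colon\{1,\dots,n\}\to L$. In $\cC_\sigma$, a $p$-cell of $\cC$ appears as a cube in the directions $\sigma(1),\dots,\sigma(p)$. Let $L_n=\{1<\dots<n\}$ if $n$ is finite, and let $L_\omega=\omega+\omega^{\op}$. We write $h(p)$ for the $p$-th smallest element of $L_n$ and $v(p)$ for the $p$-th largest. For $n=2$, this recovers the horizontal and vertical inclusions.

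\subsection{The Gaitsgory--Rozenblyum formula in all dimensions.}
Our first result is the following.

\begin{thmintro}\label{thm:A}
Let $1\leq n\leq\omega$ and $L=L_n$. There is an equivalence
\[
\map(\cC_h\times\cD_v,\Cb(\cE))\simeq\map(\cC\otimes\cD,\cE),
\]
natural in the $(\infty,n)$-categories $\cC$, $\cD$ and $\cE$. The space of such natural equivalences is contractible.
\end{thmintro}

Note that $n$ directions are enough, although each factor uses all of them. A $p$-cell of $\cC$ occupies the first $p$ directions, and a $q$-cell of $\cD$ occupies the last $q$. These sets meet exactly when $p+q>n$, and then the tensor product of the two cells is sent to an invertible cell of $\cE$ in any case.

\subsection{Other choices of directions.}
A \emph{placement} of $r$ factors is a tuple $\sigma=(\sigma_1,\dots,\sigma_r)$ of injections into $L$ as above, with no condition on their images. It defines an $r$-ary operation $T_\sigma$ on $(\infty,n)$-categories by
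\[
\map(T_\sigma(\cC_1,\dots,\cC_r),\cE)\simeq\map\bigl((\cC_1)_{\sigma_1}\times\dots\times(\cC_r)_{\sigma_r},\Cb(\cE)\bigr).
\]
The \emph{signs} of $\sigma$ are the numbers
\begin{equation}\label{eq:signs}
s_{ij}(p,q)=\prod_{p'=1}^{p}\ \prod_{q'=1}^{q}\sgn\bigl(\sigma_j(q')-\sigma_i(p')\bigr)\in\{-1,0,1\},\qquad i<j,\quad p+q\leq n.
\end{equation}
Here $\sgn(t'-t)$ is $1$, $0$ or $-1$ according as $t<t'$, $t=t'$ or $t>t'$.

\begin{thmintro}\label{thm:B}
Let $1\leq n\leq\omega$, and let $\sigma$ and $\sigma'$ be placements of $r$ factors, possibly in different ordered sets.
\begin{enumerate}
\item The functors $T_\sigma$ and $T_{\sigma'}$ are equivalent if and only if $\sigma$ and $\sigma'$ have the same signs.
\item The functor $T_\sigma$ is equivalent to the $r$-fold Gray tensor product of $(\infty,n)$-categories if and only if $\sigma_i(p)<\sigma_j(q)$ whenever $i<j$ and $p+q\leq n$. In that case, the space of equivalences is contractible.
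\end{enumerate}
\end{thmintro}

We do not claim that the equivalences in (1) are unique in general. The theorem shows that the choice of directions in Theorem~\ref{thm:A} is forced when $n$ is finite, and it gives the optimal version for more factors.

\begin{corintro}\label{cor:C}
Let $2\leq n<\omega$ and $r\geq2$. The least cardinality of $L$ for which some placement computes the $r$-fold Gray tensor product of $(\infty,n)$-categories is
\[
\lceil r/2\rceil(n-1)+\lfloor r/2\rfloor.
\]
For $r=2$ and $L=L_n$, the only such placement is $(h,v)$.
\end{corintro}

\subsection{Earlier work and methods.}
The table lists the closest results known to us.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{4.6cm}|p{3.9cm}|p{4.6cm}|}
\hline
\textbf{Statement}&\textbf{Dimension $2$}&\textbf{Higher dimensions}\\
\hline
Construction of the Gray tensor product&Verity \cite{Ver}, Maehara \cite{Mae}&Verity \cite{Ver}, Campion \cite{CamG}, Loubaton \cite{Lou}, Keidar--Neuhauser \cite{KN}\\
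\hline
Full faithfulness and image of the squares or cubes functor&Abell\'an \cite{Abe}, Loubaton \cite{Lou}&Announced in \cite{KN}\\
\hline
Formula \eqref{eq:GR} and its uniqueness&Loubaton--Ruit \cite{LR}&Theorem~\ref{thm:A}\\
\hline
\end{tabular}
\end{center}

Keidar and Neuhauser describe the Gray tensor product by Day convolution of lax grids, where the directions of the two factors are concatenated. We start from this disjoint placement and move the directions past one another, showing that $T_\sigma$ does not change as long as the signs do not. The argument uses neither the results in the second row nor the case $n=2$, of which it gives a different proof.

The uniqueness proof in \cite{LR} rests on Maehara's theorem that the $(\infty,2)$-categorical tensor product of globular sums is strict. We do not know the analogous statement for $2<n<\omega$. Instead, we show that the particular spaces of $n$-cells that control natural endomorphisms are contractible. For this we borrow the technique of positive chain contractions from Ara and Maltsiniotis \cite{AM15}.

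\subsection*{Conventions}
\begin{itemize}
\item $\Cat_n$ is the $\infty$-category of $(\infty,n)$-categories, modelled by complete Segal presheaves on the category $\Theta_n$ of globular sums of dimension at most $n$. We put $\Theta=\Theta_\omega$ and write $\bD_m$ for the $m$-globe.
\item The inclusion $\Cat_n\subset\Cat_\omega$ has a left adjoint $\ti_n$ and a right adjoint $\tau_n$. Gaunt $\omega$-categories, that is, strict ones whose only invertible cells are identities, form a full subcategory of $\Cat_\omega$.
\item For $m\leq\omega$, we write $\ul m$ for the set of integers $p$ with $1\leq p\leq m$.
\item For a set $I$, we write $\Delta^I$ for the category of tuples $k=([k_\iota])_{\iota\in I}$ with almost all $k_\iota=0$. The indicator tuple of a finite subset $J\subset I$ is $1_J$.
\item $X\star F$ is the colimit of a functor $F$ weighted by a presheaf $X$. If $X\in\PSh(\Delta^I)$ is constant in the directions outside $I'\subset I$, then $X\star F$ can be computed over $\Delta^{I'}$, because $[0]$ is terminal.
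\end{itemize}

\section{Higher-dimensional \texorpdfstring{$\infty$}{infinity}-categories}

This section establishes the properties of the Gray tensor product that we need, ending with its rigidity.

\subsection{Steiner complexes and the Gray tensor product}
We recall Steiner's theory \cite{Ste04,Ste07}; see also \cite{AM20}. An \emph{augmented directed complex} is a non-negatively graded chain complex $K$ with an augmentation $\eps$ and a submonoid of \emph{positive} chains in each degree. We extend $\eps$ by zero to positive degrees. There is a strict $\omega$-category $\nu K$ whose $m$-cells are the tables $x=(x_j^-,x_j^+)_{j\geq0}$ of positive $j$-chains, zero for $j>m$, with
\[
dx_{j+1}^{\pm}=x_j^+-x_j^-,\qquad \eps(x_0^\pm)=1.
\]
The functor $\nu$ has a left adjoint $\lambda$. The group $\lambda(C)_m$ is generated by the $m$-cells of $C$, subject to $x\circ_jy=x+y$ for $j<m$.

Suppose that $K$ has a finite basis which generates its positive chains. The \emph{atom} of a basis element $b$ is the table $\langle b\rangle$ with top entries $b$, in which $\langle b\rangle_j^+$ is the positive part of $d\langle b\rangle_{j+1}^+$ and $\langle b\rangle_j^-$ is the negative part of $d\langle b\rangle_{j+1}^-$. Write $a\prec b$ if $a$ occurs negatively in $db$ or $b$ occurs positively in $da$. We call $K$ a \emph{Steiner complex} if its atoms are cells and $\prec$ has no cycles. These are the finite strong Steiner complexes of the literature. For these, $\nu K$ is gaunt and $\lambda\nu K\cong K$, so we identify $K$ with $\nu K$. A \emph{subcomplex} is always spanned by basis elements.

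Steiner complexes are closed under negating the differential and under tensor products. To match the orientation in \cite{LR}, we use the rule
\[
d(a\otimes b)=(-1)^{|b|}da\otimes b+a\otimes db.
\]
Two cells $x$ and $y$ have a tensor product, given by
\begin{equation}\label{eq:cell}
(x\otimes y)_m^{\pm}=\sum_{i+j=m}x_i^{\pm(-1)^j}\otimes y_j^{\pm},
\end{equation}
and $\langle a\otimes b\rangle=\langle a\rangle\otimes\langle b\rangle$.

\begin{theorem}[Campion]\label{thm:campion}
The following statements hold.
\begin{enumerate}
\item There is a biclosed monoidal structure $\otimes$ on $\Cat_\omega$ for which the inclusion of Steiner complexes is strong monoidal. For every $n\geq0$, it induces a biclosed monoidal structure $\cC\otimes_n\cD=\ti_n(\cC\otimes\cD)$ on $\Cat_n$, and $\ti_n$ is strong monoidal.
\item In $\Cat_\omega$, a Steiner complex is obtained from any subcomplex by attaching the remaining atoms along the maps $\partial\bD_m\to\bD_m$, in order of increasing dimension.
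\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem A]{CamG}, together with the construction given there by Day convolution on strong Steiner complexes. Part (2) follows from \cite[Theorems B and C]{CamP}. It has the following immediate consequence.

\begin{lemma}\label{lem:pushout}
Let $f\colon K\to M$ be a map of Steiner complexes that carries a subcomplex $K'$ into a subcomplex $M'$. Suppose that, in each dimension, $f$ maps the atoms outside $K'$ bijectively to the atoms outside $M'$. Then $K\sqcup_{K'}M'\simeq M$ in $\Cat_\omega$.\qed
\end{lemma}

\begin{construction}\label{con:sums}
The globular sum $[k;a_1,\dots,a_k]$ is the Steiner complex with vertices $u_0,\dots,u_k$ and with a basis element $e_t\cdot c$ of degree $|c|+1$ for each basis element $c$ of $a_t$. Its differential is
\[
d(e_t\cdot c)=e_t\cdot dc+\eps(c)(u_t-u_{t-1}).
\]
We abbreviate $[k;a,\dots,a]$ to $[k;a]$, and $[k;[l]]$ to $[k;l]$. The \emph{total cell} $x$ is defined recursively from the total cells $y_t$ of the $a_t$ by
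\[
x_0^-=u_0,\qquad x_0^+=u_k,\qquad x_{j+1}^\pm=\sum_te_t\cdot(y_t)_j^\pm.
\]
By the active--inert factorization in $\Theta$, every cell of a globular sum is the total cell of a subcomplex that is itself a globular sum.
\end{construction}

The next formulas are known; compare \cite{AM20b}, \cite{Lou} and \cite[Section 2]{LR}.

\begin{lemma}\label{lem:suspension}
There are pushout squares in $\Cat_\omega$, natural in $[k],[l]\in\Delta$ and $a\in\Theta$:
\[
\begin{tikzcd}
{\tau_0[k]\otimes a}\ar[r]\ar[d]&{[k]\otimes a}\ar[d]\\
{\tau_0[k]}\ar[r]&{[k;a],}
\end{tikzcd}
\qquad
\begin{tikzcd}
{[l]^{\op}\otimes\tau_0[k]}\ar[r]\ar[d]&{[l]^{\op}\otimes[k]}\ar[d]\\
{\tau_0[k]}\ar[r]&{[k;l].}
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
In the first square, send $u_t\otimes c$ to $\eps(c)u_t$ and $e_t\otimes c$ to $e_t\cdot c$. In the second, view $[l]^{\op}$ as $[l]$ with the negated differential, and send $c\otimes u_t$ to $\eps(c)u_t$ and $c\otimes e_t$ to $e_t\cdot c$. These are natural chain maps. By \eqref{eq:cell}, they satisfy the hypothesis of Lemma~\ref{lem:pushout}.
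\end{proof}

\subsection{Inverting cells in a Gray tensor product}
For $m\geq1$, completeness says that the collapse $\bD_m\to\bD_{m-1}$ is an epimorphism, through which exactly the invertible $m$-cells factor. The \emph{localization} of $A\in\Cat_\omega$ at a family of cells of positive dimension is the pushout along the corresponding collapses. It corepresents the subspace of $\map(A,\cE)$ consisting of the functors that invert these cells.

Write $0,1,e$ for the basis of $[1]$. For an $m$-cell $c$ of $A$, let $c\otimes e$ be the image in $A\otimes[1]$ of the top atom of $\bD_m\otimes[1]$. The next lemma is a form of the familiar rule for marked cells in a Gray tensor product \cite{CKM,Lou}.

\begin{lemma}\label{lem:cylinder}
If $A\to A'$ is the localization at a family $\Sigma$, then $A\otimes[1]\to A'\otimes[1]$ is the localization at the cells $c\otimes0$, $c\otimes1$ and $c\otimes e$, for $c\in\Sigma$. The symmetric statement holds for $[1]\otimes-$.
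\end{lemma}

\begin{proof}
Since $\otimes$ preserves colimits, we may assume that the map is $\bD_m\to\bD_{m-1}$. Let $c$ be the top basis element of $\bD_m$, with $dc=c^+-c^-$. Let $z$ be the top basis element of $Z=\bD_{m-1}\otimes[1]$. Write $\partial Z$ for the subcomplex omitting $z$, and $Z'$ for the Steiner complex in which $z$ is replaced by two copies $z^\pm$.

Let $Y\subset\bD_m\otimes[1]$ be the subcomplex omitting $c\otimes e$. The collapse $Y\to Z$ lifts to $Z'$ by sending $c^\pm\otimes e$ to $z^\pm$, and $c\otimes0$ and $c\otimes1$ to zero. Apply Lemma~\ref{lem:pushout} to the subcomplexes $\bD_m\otimes\{0,1\}$ and $\bD_{m-1}\otimes\{0,1\}$. It shows that $Z'$ is the localization of $Y$ at $c\otimes0$ and $c\otimes1$.

The localization of $\bD_m\otimes[1]$ at these two cells is therefore obtained from $Z'$ by attaching $c\otimes e$. By \eqref{eq:cell}, the source and target of this cell lie over $\langle z\rangle$ and have top entries $z^+$ and $z^-$. So they are the two atoms $\langle z^\pm\rangle$, and the result of the attachment is $\partial Z\sqcup_{\partial\bD_m}\bD_{m+1}$. Inverting $c\otimes e$ gives $\partial Z\sqcup_{\partial\bD_m}\bD_m$, which maps to $Z$ by an equivalence. The proof on the other side is the same.
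\end{proof}

\begin{lemma}\label{lem:blocks}
Let $d=d_1+\dots+d_l$. The map
\[
[1]^{\otimes d}\to[1]^{\times d_1}\otimes\dots\otimes[1]^{\times d_l}
\]
induced by the projections is the localization at the atoms that have at least two factors $e$ within one of the $l$ blocks.
\end{lemma}

\begin{proof}
For $\infty$-categories $A$ and $B$, the map $A\otimes_1B\to A\times B$ is an equivalence. Indeed, both sides preserve colimits in each variable, and for $A=B=[1]$ we are inverting the $2$-cell of the lax square. Hence $f_t\colon[1]^{\otimes d_t}\to[1]^{\times d_t}$ is the unit of $\ti_1$. As every cell is a composite of atoms, $f_t$ is the localization at the atoms of dimension at least $2$. By Lemma~\ref{lem:cylinder}, applying $f_t$ to the $t$-th block alone inverts exactly the stated atoms for that block.

It remains to show that a functor which factors through each $f_t$ separately factors through $f_1\otimes\dots\otimes f_l$. By induction and adjunction, it is enough to treat a localization $A\to A'$, an epimorphism $B\to B'$, and a functor $A\otimes B\to\cE$ that factors through both $A'\otimes B$ and $A\otimes B'$. These data form a lifting problem of $A\to A'$ against the monomorphism of internal homs $[B',\cE]\to[B,\cE]$. It has a solution, because each collapse $\bD_m\to\bD_{m-1}$ has a section and thus lifts uniquely against monomorphisms.
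\end{proof}

\subsection{Rigidity of the Gray tensor product}
The uniqueness statements of the introduction come from the following result. For $n=r=2$, it is proved in \cite[Section 2]{LR}.

\begin{proposition}\label{prop:rigid}
Let $1\leq n\leq\omega$ and $r\geq1$. The functor $\Cat_n^r\to\Cat_n$ that sends $(\cC_i)$ to $\cC_1\otimes_n\dots\otimes_n\cC_r$ has a contractible space of endomorphisms.
\end{proposition}

We begin with a linear version, in which maps need not preserve positive chains.

\begin{lemma}\label{lem:linear}
Let $m_1,\dots,m_r,N\leq\omega$. Consider the functor from $\Theta_{m_1}\times\dots\times\Theta_{m_r}$ to augmented chain complexes that sends $(a_i)$ to the part of $a_1\otimes\dots\otimes a_r$ in degrees at most $N$. Its only natural endomorphism $\phi$ is the identity.
\end{lemma}

\begin{proof}
We use induction on the degree. Every basis element is the image of the top basis element $c$ of a tensor product of globes, so it suffices to treat $c$. The top degree has rank one, so $\phi(c)=lc$ for some $l\in\bZ$. In degree $0$, the augmentation gives $l=1$. In positive degree, $l\,dc=\phi(dc)=dc\neq0$, so again $l=1$.
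\end{proof}

\begin{lemma}\label{lem:cycles}
In a Steiner complex, every positive cycle $c$ of positive degree is zero.
\end{lemma}

\begin{proof}
Suppose that $b$ occurs in $c$. Since $\langle b\rangle$ is a cell, some $a$ occurs positively in $db$. Since $dc=0$, it occurs negatively in $db'$ for some $b'$ occurring in $c$. Thus $b\prec a\prec b'$, and repeating this produces a cycle for $\prec$.
\end{proof}

For parallel cells $x$ and $y$ of $K$, we write $K(x,y)$ for the iterated hom $\omega$-category.

\begin{lemma}\label{lem:truncation}
Let $K$ be a Steiner complex and $1\leq n<\omega$. The map $K\to\ti_nK$ induces an equivalence on spaces of $m$-cells for $m<n$. For parallel $(n-1)$-cells $x$ and $y$, the space of $n$-cells from $x$ to $y$ in $\ti_nK$ is $\ti_0K(x,y)$.
\end{lemma}

\begin{proof}
Let $H$ be $K$ or one of its iterated hom $\omega$-categories. By Lemma~\ref{lem:cycles}, each $H(x,x)$ is terminal, and $H(x,y)$ and $H(y,x)$ are both non-empty only if $x=y$.

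In terms of enriched $\infty$-categories \cite{GH}, $\ti_nH$ is obtained by applying the product-preserving functor $\ti_{n-1}$ to the homs of $H$ and then completing. By the previous paragraph, the space of equivalences before completion is the set of identities. So no completion is needed. Hence $\ti_nH$ has the same space of objects as $H$, and its homs are $\ti_{n-1}H(x,y)$. The lemma follows by induction on $n$.
\end{proof}

\begin{lemma}\label{lem:contraction}
Let $K$ be a tensor product of globular sums, and let $w$ be the tensor product of their total cells. Put $\pi(c)=\eps(c)w_0^-$. There is a linear map $\eta\colon K\to K$ of degree $1$ that preserves positive chains and satisfies
\[
d\eta+\eta d=\id-\pi,\qquad \eta(w_j^-)=0\quad\text{for all }j.
\]
\end{lemma}

\begin{proof}
For one globular sum, use the notation of Construction~\ref{con:sums} and set recursively
\[
\eta(u_t)=\sum_{l\leq t}e_l\cdot(y_l)_0^-,\qquad\eta(e_t\cdot c)=e_t\cdot\eta(c).
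\]
Then $d\eta(u_t)=u_t-u_0$, and
\[
(d\eta+\eta d)(e_t\cdot c)=e_t\cdot(c-\pi c)+\eps(c)\,e_t\cdot(y_t)_0^-=e_t\cdot c.
\]
The second condition holds by induction. For a tensor product of two complexes with such maps, take $\id\otimes\eta+\eta\otimes\pi$. With our sign rule, the two summands are homotopies for $\id\otimes(\id-\pi)$ and $(\id-\pi)\otimes\pi$. By \eqref{eq:cell}, both vanish on $w_j^-$.
\end{proof}

\begin{lemma}\label{lem:contractible}
Let $1\leq n<\omega$, and let $x_i$ be a cell of $b_i\in\Theta_n$ for $1\leq i\leq r$. Put $K=b_1\otimes\dots\otimes b_r$ and $w=x_1\otimes\dots\otimes x_r$. Let $H$ be the iterated hom of $K$ between the $(n-1)$-source and the $(n-1)$-target of $w$. Then $\ti_0H$ is contractible.
\end{lemma}

\begin{proof}
Put $c_0=w_n^-$ and $\delta=dc_0$. A cell of $H$ is a table of positive chains in degrees at least $n$, whose entries in degree $n$ have boundary $\delta$.

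\emph{Reduction to total cells.} Let $b_i'\subset b_i$ be the globular sum with total cell $x_i$, and put $K'=\bigotimes b_i'$. We claim that every entry $c$ of a cell of $H$ lies in $K'$. By induction on its degree $m\geq n$, we may assume that $dc\in K'$.

Suppose that a basis element $\beta\notin b_i'$ occurs in the $i$-th position of $c$. Choose such a $\beta$ of maximal degree. Write $K=U\otimes b_i\otimes V$, and let $c_\beta\in U\otimes V$ be the coefficient of $\beta$ in $c$. The coefficient of $\beta$ in $dc$ is zero. By maximality, the differential of $b_i$ contributes nothing to it. So $c_\beta$ is a non-zero positive cycle of $U\otimes V$, where the differential of $U$ is negated if $|\beta|$ is odd. By Lemma~\ref{lem:cycles}, it has degree $0$. Since $b_i$ has dimension at most $n$, it follows that $m=|\beta|=n$.

Let $\mathrm{pr}\colon K\to b_i$ be the projection. Then $\beta$ occurs in $\mathrm{pr}(c)$, and $\mathrm{pr}(c-c_0)$ is an $n$-cycle of $b_i$. This cycle is a boundary by Lemma~\ref{lem:contraction}, hence zero. So $\mathrm{pr}(c)=\mathrm{pr}(c_0)$ lies in $b_i'$, a contradiction. We may therefore assume that $K=K'$.

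\emph{Contraction of $H$.} Take $\eta$ as in Lemma~\ref{lem:contraction}. As $\eta c_0=0$, we have $\eta\delta=c_0$. Note that $H=\nu M$, where $M_j=K_{n+j}$ for $j>0$ and $M_0=\{(c,l)\in K_n\times\bZ:dc=l\delta\}$, with augmentation $l$. So a functor from a Steiner complex $a$ to $H$ is a linear map $g\colon a\to K$ of degree $n$ that preserves positive chains and satisfies
\[
dg(u)=g(du)+\eps(u)\delta.
\]
Given such a $g$, define a map on $a\otimes[1]$ by
\[
u\otimes0\mapsto\eps(u)c_0,\qquad u\otimes1\mapsto g(u),\qquad u\otimes e\mapsto\eta g(u).
\]
This is a functor to $H$, because $d\eta g(u)=g(u)-\eta g(du)-\eps(u)c_0$. It is natural in $a\in\Theta_{/H}$. Passing to the colimit gives a functor $H\otimes[1]\to H$ whose ends are a constant functor and the identity. Since $\ti_0$ is monoidal and $\ti_0[1]$ is a point, the identity of $\ti_0H$ is null-homotopic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
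Define $F\colon\Theta_n^r\to\Cat_\omega$ by $F(a)=a_1\otimes\dots\otimes a_r$. The functor in the statement preserves colimits in each variable. By density, its space of endomorphisms is thus $\Nat(F,\ti_nF)$. For $n=\omega$, this is a point by Lemma~\ref{lem:linear}.

Let $n$ be finite, and let $F'\subset F$ be the part in degrees less than $n$. Lemma~\ref{lem:truncation} gives $\Nat(F',\ti_nF)\simeq\Nat(F',F')$, which is a point by Lemma~\ref{lem:linear}. Hence $\Nat(F,\ti_nF)$ is a limit, indexed by the twisted arrows $f\colon a\to b$, of the fibres of
\[
\map(F(a),\ti_nF(b))\to\map(F'(a),\ti_nF(b))
\]
over the restriction of $F(f)$. It suffices to show that these fibres are contractible.

Attach the atoms of $F(a)$ of dimension $m\geq n$ one at a time. The map $F(f)$ sends such an atom to a cell $w$ as in Lemma~\ref{lem:contractible}. The space of extensions over the atom is the space of $m$-cells of $\ti_nF(b)$ with the same boundary as $w$. By Lemma~\ref{lem:truncation}, this is $\ti_0H$ if $m=n$, and an iterated path space of $\ti_0H$ if $m>n$. In both cases it is contractible.
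\end{proof}

\section{Placements and the cubes construction}

We now define the operations $T_\sigma$. We then describe two moves on placements that leave them unchanged.

\begin{construction}
For a linearly ordered set $L$, define $G\colon\Delta^L\to\Cat_\omega$ by $G(k)=\bigotimes_{t\in L}[k_t]$, with the factors in increasing order. It induces an adjunction
\[
\Gr=(-)\star G\colon\PSh(\Delta^L)\rightleftarrows\Cat_\omega:\Cb.
\]
Mapping spaces between $L$-uple $\infty$-categories are taken in $\PSh(\Delta^L)$.
\end{construction}

\begin{construction}
For $m\leq\omega$, define $\theta\colon\Delta^{\ul m}\to\Theta_m$ recursively by $\theta(k_1,k_2,\dots)=[k_1;\theta(k_2,\dots)]$, where the empty and the zero tuple are sent to $[0]$. Let $\sigma\colon\ul m\to L$ be injective. Call $p\in\ul m$ \emph{twisted} if the number of $p'<p$ with $\sigma(p')>\sigma(p)$ is odd. Let $\theta^\sigma$ be $\theta$ precomposed with $\op\colon\Delta\to\Delta$ in the twisted coordinates. For $\cC\in\Cat_m$, define presheaves on $\Delta^{\ul m}$ and $\Delta^L$ by
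\[
N^\sigma\cC=\map(\theta^\sigma(-),\cC),\qquad\cC_\sigma(k)=(N^\sigma\cC)(k\circ\sigma).
\]
For $m=2$, the objects $\cC_h$ and $\cC_v$ are those of \cite{LR}.
\end{construction}

For finite $m$, the functor $N^{\id}$ identifies $\Cat_m$ with the full subcategory of complete $m$-fold Segal spaces \cite{Hau}. In particular, $N^{\id}\cC\star\theta\simeq\cC$. We will use two standard properties of these nerves:
\begin{enumerate}
\item[(N1)] If $k_p=0$, then $N^\sigma\cC$ is constant in the variables $k_{p'}$ with $p'>p$.
\item[(N2)] If $\cC\in\Cat_p$, then $N^\sigma\cC$ is constant in the variables $k_{p'}$ with $p'>p$.
\end{enumerate}

It is convenient to let the inputs have smaller dimension than the output.

\begin{definition}
Fix $1\leq m\leq n\leq\omega$ and $r\geq1$. The elements of $I=\ul r\times\ul m$ are called \emph{labels}. A \emph{placement} is a function $\sigma\colon I\to L$ to a linearly ordered set such that each $\sigma_i=\sigma(i,-)$ is injective. Its \emph{signs} are given by \eqref{eq:signs}, for $0\leq p,q\leq m$ with $p+q\leq n$. We set
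\[
T_\sigma\colon\Cat_m^r\to\Cat_n,\qquad T_\sigma(\cC_1,\dots,\cC_r)=\ti_n\Gr\Bigl(\prod_i(\cC_i)_{\sigma_i}\Bigr).
\]
\end{definition}

The introduction concerns the case $m=n$. By (N2), restricting $T_\sigma$ to $\Cat_{m'}^r$ for $m'<m$ amounts to restricting $\sigma$ to $\ul r\times\ul{m'}$.

\begin{lemma}\label{lem:labels}
For $k\in\Delta^I$, put
\[
X^\sigma(k)=\prod_i(N^{\sigma_i}\cC_i)(k_{i,-}),\qquad G_\sigma(k)=\bigotimes_{t\in L}\ \prod_{\sigma(\iota)=t}[k_\iota].
\]
There is a natural equivalence $T_\sigma(\cC_1,\dots,\cC_r)\simeq\ti_n(X^\sigma\star G_\sigma)$. In particular, $T_\sigma$ depends only on the total preorder that $\sigma$ induces on $I$.
\end{lemma}

\begin{proof}
For $X\in\PSh(\Delta^I)$, put $\sigma^*X(k)=X(k\circ\sigma)$. Then $\sigma^*X^\sigma=\prod_i(\cC_i)_{\sigma_i}$. The diagonals $G(k)\to G_\sigma(k\circ\sigma)$ induce a natural map $\Gr(\sigma^*X)\to X\star G_\sigma$, and both sides preserve colimits in $X$. If $X$ is represented by $l$, then $\sigma^*X$ is the external product of the nerves of the categories $\prod_{\sigma(\iota)=t}[l_\iota]$. In this case the map is an equivalence, since $\Delta$ is dense in $\Cat_1$ and $\otimes$ preserves colimits in each variable.
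\end{proof}

\subsection{Exchanging two directions of one factor}

\begin{lemma}\label{lem:collapse}
Let $A$ and $B$ be small categories, and suppose that $B$ has a terminal object $0$. Let $Y$ be a presheaf on $A\times\Delta\times B$ such that $Y(a,[0],-)$ is constant for every $a$. Let $U,V\colon A\to\Cat_\omega$ and $W\colon B\to\Theta$ be functors with $W(0)=[0]$. Writing $[k]$ for the variable in $\Delta$, the map
\[
Y\star(U\otimes[k]\otimes W\otimes V)\to Y\star(U\otimes[k;W]\otimes V)
\]
is an equivalence. If $B=\Delta$, with variable $[l]$, then so is
\[
Y\star(U\otimes[l]^{\op}\otimes[k]\otimes V)\to Y\star(U\otimes[k;l]\otimes V).
\]
\end{lemma}

\begin{proof}
In the second case, put $W=[l]^{\op}$. By Lemma~\ref{lem:suspension}, each map is a cobase change of
\[
Y\star\bigl(\tau_0[k]\times(U\otimes W\otimes V)\bigr)\to Y\star\bigl(\tau_0[k]\times(U\otimes V)\bigr).
\]
Since $\tau_0[k]=\Hom([0],[k])$, this is the map $Y_0\star(U\otimes W\otimes V)\to Y_0\star(U\otimes V)$, where $Y_0=Y(-,[0],-)$. By hypothesis, $Y_0$ is the external product of $Y_0(-,0)$ with the presheaf represented by $0$. Both sides are therefore $Y_0(-,0)\star(U\otimes V)$.
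\end{proof}

\begin{proposition}\label{prop:standard}
There is a natural equivalence $\Gr(N^{\id}\cC)\simeq\cC$. Consequently, if $\sigma$ is the identity of $I$ with the lexicographic order, then $T_\sigma(\cC_1,\dots,\cC_r)\simeq\cC_1\otimes_n\dots\otimes_n\cC_r$.
\end{proposition}

\begin{proof}
Iterating Lemma~\ref{lem:suspension} gives a map $G\to\theta$, and hence natural maps
\[
N^{\id}\cC\star G\to N^{\id}\cC\star\theta\to\cC.
\]
Suppose that $m$ is finite, so that the second map is an equivalence. The first is a composite of maps induced by
\[
[k_1]\otimes\dots\otimes[k_t]\otimes\theta(k_{t+1},\dots,k_m)\to[k_1]\otimes\dots\otimes[k_{t-1}]\otimes\theta(k_t,\dots,k_m).
\]
Each of these induces an equivalence, by (N1) and Lemma~\ref{lem:collapse}. For $m=\omega$, we have $\cC=\operatorname{colim}_p\tau_p\cC$ and $N^{\id}\cC=\operatorname{colim}_pN^{\id}\tau_p\cC$. So the composite is an equivalence by (N2) and the finite case.

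For the lexicographic placement, $X^\sigma\star G_\sigma\simeq\bigotimes_i\Gr(N^{\id}\cC_i)$, which gives the second statement.
\end{proof}

\begin{proposition}[Exchange move]\label{prop:exchange}
Let $t<t'$ be consecutive elements of $L$. Suppose that $\sigma(i,p)=t$ and $\sigma^{-1}(t')=\{(i,p')\}$, with $p<p'$. Let $\sigma'$ be the composite of $\sigma$ with the transposition of $t$ and $t'$. Then $T_\sigma\simeq T_{\sigma'}$.
\end{proposition}

\begin{proof}
Put $Y=\prod_j(\cC_j)_{\sigma_j}$ and $Y'=\prod_j(\cC_j)_{\sigma'_j}$. Only the $i$-th factor of $Y$ depends on $k_{t'}$. So by (N1), $Y$ is constant in $k_{t'}$ when $k_t=0$.

Passing from $\sigma$ to $\sigma'$ changes the twist of $(i,p')$ and of no other label. Thus $Y'$ is obtained from $Y$ by applying $\op$ in direction $t'$ and then exchanging $t$ and $t'$. Lemma~\ref{lem:collapse} now gives natural equivalences
\[
\Gr(Y)\to Y\star(\dots\otimes[k_t;k_{t'}]\otimes\cdots)\leftarrow Y\star(\dots\otimes[k_{t'}]^{\op}\otimes[k_t]\otimes\cdots)\simeq\Gr(Y').\qedhere
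\]
\end{proof}

\subsection{Merging directions of different factors}
In this subsection, $m$ is finite. A placement $\rho$ \emph{refines} $\sigma$ if $\sigma(\iota)<\sigma(\kappa)$ implies $\rho(\iota)<\rho(\kappa)$. The two placements then have the same twists, so $X^\rho=X^\sigma$. The projections from tensor products to cartesian products give a map $G_\rho\to G_\sigma$.

Suppose that $\rho$ is injective on $I$, and let $X\in\PSh(\Delta^I)$. A \emph{$J$-cube} of $X$ is a point of $X(1_J)$. It determines a functor $[1]^{\otimes|J|}=G_\rho(1_J)\to X\star G_\rho$. We call the image of the top atom the \emph{top cell} of the cube.

\begin{lemma}\label{lem:merge}
If $\rho$ is injective and refines $\sigma$, then $X\star G_\rho\to X\star G_\sigma$ is the localization at the top cells of the $J$-cubes, where $J$ ranges over the subsets on which $\sigma$ is not injective.
\end{lemma}

\begin{proof}
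Fix $\cE\in\Cat_\omega$, and put $P=\map(G_\sigma(-),\cE)$ and $Q=\map(G_\rho(-),\cE)$. Mapping the functor in the statement into $\cE$ gives $\map(X,P)\to\map(X,Q)$.

By Lemma~\ref{lem:blocks}, $P(1_J)\to Q(1_J)$ is a monomorphism. Its image consists of the cubes whose $J'$-faces have invertible top cell whenever $\sigma$ is not injective on $J'\subset J$. Both $P$ and $Q$ satisfy the Segal condition in each variable, because $\otimes$ and $\times$ preserve colimits in each variable. Hence $P\to Q$ is a monomorphism, and a map $X\to Q$ factors through $P$ if and only if it does so at every $1_J$. This is the required universal property.
\end{proof}

\begin{proposition}[Merging move]\label{prop:merge}
Suppose that $\sigma$ and $\sigma'$ have the same signs and a common injective refinement $\rho$. Then there is a unique equivalence $T_\sigma\simeq T_{\sigma'}$ under $T_\rho$.
\end{proposition}

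\begin{proof}
Apply Lemma~\ref{lem:merge} to $X=X^\rho$. For $\cE\in\Cat_n$, it describes the functors from $T_\sigma(\cC_1,\dots,\cC_r)$ to $\cE$ as those functors from $T_\rho(\cC_1,\dots,\cC_r)$ that invert certain top cells. By the Yoneda lemma, it suffices to show that this condition depends only on the signs of $\sigma$.

Call $J$ \emph{initial} if $J=\{(i,p):p\leq p_i\}$ for some integers $p_i\geq0$. If $J$ is not initial, then every $J$-cube is degenerate by (N1), so its top cell is an identity. If $|J|>n$, then the top cell is sent to an invertible cell of $\cE$ automatically. So only the initial $J$ with $\sum p_i\leq n$ impose a condition. On such a set, $\sigma$ fails to be injective exactly when $s_{ij}(p_i,p_j)=0$ for some $i<j$.
\end{proof}

\section{The Gray tensor product via cubes}

The results of the introduction will follow from the classification below.

\begin{theorem}\label{thm:classification}
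Let $1\leq m\leq n\leq\omega$. Two placements $\sigma$ and $\sigma'$ of $\ul r\times\ul m$ have the same signs if and only if $T_\sigma\simeq T_{\sigma'}$.
\end{theorem}

We first show that the two moves of the previous section, used in either direction, connect all placements with given signs. The \emph{relative position} of two labels is the relation $<$, $=$ or $>$ between their values.

\begin{lemma}\label{lem:connected}
Let $m$ be finite. Two placements with the same signs are joined by a finite chain of exchange and merging moves, along which the relative position of any two labels changes at most four times.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:labels}, we may regard the placements $\sigma$ and $\sigma'$ as points of $\bR^I$. Let $s$ be their system of signs. Call a pair of labels $(i,p),(j,q)$ with $i<j$ \emph{decisive} if
\[
p+q\leq n,\qquad s_{ij}(p-1,q)\neq0,\qquad s_{ij}(p,q-1)\neq0.
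\]
Let $R$ be the set of $x\in\bR^I$ such that, for every decisive pair,
\[
\sgn\bigl(x(j,q)-x(i,p)\bigr)=s_{ij}(p,q)\,s_{ij}(p-1,q)\,s_{ij}(p,q-1)\,s_{ij}(p-1,q-1).
\]
By \eqref{eq:signs}, every placement with signs $s$ lies in $R$. Conversely, every placement in $R$ has signs $s$. This follows by induction on $p+q\leq n$: at a decisive pair we use the displayed equation, and at any other pair both signs are zero.

Call \emph{clusters} the classes of the equivalence relation on $I$ generated by the decisive pairs for which the right-hand side is zero. Let $V\subset\bR^I$ be the subspace of functions that are constant on clusters. Then $R$ is an open convex subset of $V$. Since $\sigma\in V$, each cluster contains at most one label from each factor. A point of $R$ that takes distinct values on distinct clusters is therefore a placement, and we call such a point \emph{generic}.

Choose generic points $y$ and $y'$ close enough to $\sigma$ and $\sigma'$ to refine them. We may arrange that the segment from $y$ to $y'$ meets the hyperplanes $x(S)=x(S')$, for distinct clusters $S$ and $S'$, one at a time. A placement and any refinement of it have a common injective refinement. So merging moves join $\sigma$ to $y$ and $y'$ to $\sigma'$.

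Let $x\in R$ be a point where the segment crosses the hyperplane of $S$ and $S'$. Let $x_-$ and $x_+$ be generic points just before and after it. There are two cases.

\emph{No factor has labels in both $S$ and $S'$.} Then $x$ is a placement, and $x_\pm$ refine it. Two merging moves join $x_-$ to $x_+$.

\emph{Some factor has labels in both.} After renaming, $(i,p)\in S$ and $(i,p')\in S'$ with $p<p'$. We claim that $S'=\{(i,p')\}$. Otherwise $(i,p')$ forms a decisive pair with some $(j,q)\in S'$. Assume that $i<j$; the other case is symmetric. Then $s_{ij}(p'-1,q)\neq0$, so $(i,p),(j,q)$ is a decisive pair with non-zero right-hand side. Since $x\in R$, this contradicts $x(i,p)=x(i,p')=x(j,q)$. The claim follows, and so $x_-$ and $x_+$ differ by an exchange move.

The relative position of two labels changes at most twice along the segment, and at most once at each end.
\end{proof}

\begin{lemma}\label{lem:sufficient}
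If $\sigma$ and $\sigma'$ have the same signs, then $T_\sigma\simeq T_{\sigma'}$.
\end{lemma}

\begin{proof}
For finite $m$, combine Lemma~\ref{lem:connected} with Propositions~\ref{prop:exchange} and~\ref{prop:merge}.

Let $m=\omega$. For finite $l$, consider the chains as in Lemma~\ref{lem:connected} that join the restrictions of $\sigma$ and $\sigma'$ to $\ul r\times\ul l$. Let $E_l$ be the set of homotopy classes of equivalences $T_\sigma|\Cat_l^r\simeq T_{\sigma'}|\Cat_l^r$ that they induce. This set is non-empty. It is also finite: there are finitely many moves between preorders, a move that changes no relative position induces the identity, and the number of other moves in a chain is bounded.

Restriction maps $E_{l+1}$ to $E_l$. Indeed, a merging move restricts to a merging move, by the uniqueness in Proposition~\ref{prop:merge}. An exchange move with $p'\leq l$ restricts to an exchange move. If $p'>l$, then the presheaf $Y$ in Proposition~\ref{prop:exchange} becomes constant in direction $t'$. The move then restricts to the identity, because the maps $[k]\otimes[0]\to[k;0]\leftarrow[0]\otimes[k]$ are identities.

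An inverse sequence of non-empty finite sets has a non-empty limit. A compatible sequence of components lifts to a point in the limit of a tower of spaces. So $T_\sigma$ and $T_{\sigma'}$ are equivalent on $\bigcup_l\Cat_l^r$. Finally, $\cC_{\sigma_i}=\operatorname{colim}_l(\tau_l\cC)_{\sigma_i}$, so there is a natural equivalence
\[
T_\sigma(\cC_1,\dots,\cC_r)\simeq\operatorname{colim}_lT_\sigma(\tau_l\cC_1,\dots,\tau_l\cC_r).
\]
The same holds for $\sigma'$, and the equivalence extends to $\Cat_\omega^r$.
\end{proof}

To recover the signs from $T_\sigma$, we pass to chain complexes. Let $\mathscr A$ be the category of augmented directed complexes in which a chain of positive degree and its negative are both positive only if they are zero. For $M\in\mathscr A$, the $\omega$-category $\nu M$ is gaunt. We say that $K\in\mathscr A$ \emph{linearizes} $\cE\in\Cat_\omega$ if it corepresents the functor $\map(\cE,\nu(-))$ on $\mathscr A$. By the Yoneda lemma, linearizations are functorial where they exist.

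\begin{lemma}\label{lem:koszul}
Let $r=2$ and write $s=s_{12}$. Let $1\leq p,q\leq m$ with $p+q\leq n$, and let $a\in\Theta_p$ and $b\in\Theta_q$.
\begin{enumerate}
\item If $s(p,q)=0$, then $T_\sigma(a,b)\in\Cat_{p+q-1}$.
\item If $s(p,q)\neq0$, then $T_\sigma(a,b)$ has a linearization $K_\sigma(a,b)$ with the same graded group and positive chains as $a\otimes b$. The map
\[
\Phi_\sigma\colon K_\sigma(a,b)\to a\otimes b,\qquad x\otimes y\mapsto s(|x|,|y|)\,x\otimes y,
\]
is a natural isomorphism of augmented chain complexes.
\end{enumerate}
\end{lemma}

\begin{proof}
By (N2), we may compute $X^\sigma\star G_\sigma$ using only the set $I'$ of labels $(1,p')$ and $(2,q')$ with $p'\leq p$ and $q'\leq q$. It is thus a colimit of objects of $\Cat_N$, where $N=|\sigma(I')|\leq p+q$. So it lies in $\Cat_N$, and $\ti_n$ does not change it. If $s(p,q)=0$, then $N<p+q$, which proves (1).

Otherwise $\sigma$ is injective on $I'$, and $G_\sigma$ takes values in Steiner complexes. Let $K$ be the colimit of $G_\sigma$ weighted by the set-valued presheaf $X^\sigma$, formed in augmented directed complexes. If $K\in\mathscr A$, then it is a linearization. We now compute it.

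As functors of $[k]\in\Delta$, the chain groups of $[k]$ are $\bZ\Hom([0],[k])$ in degree $0$, and the cokernel of
\[
d_0-d_1+d_2\colon\bZ\Hom([2],[k])\to\bZ\Hom([1],[k])
\]
in degree $1$. Hence $K=\bigoplus_{J\subset I'}K_J$, where $K_J$ is generated by the $J$-cubes of $X^\sigma$, subject to additivity under composition in each direction of $J$. The classes of the cubes generate the positive chains. Degenerate cubes have class zero, so $K_J=0$ unless $J$ is initial. If $J$ is initial with $p'$ and $q'$ labels from the two factors, then $K_J=\lambda(a)_{p'}\otimes\lambda(b)_{q'}$ by the description of $\lambda$. This identifies the graded group and the positive chains, and shows that $K\in\mathscr A$.

The differential on $K_J$ is a sum over $\iota\in J$. The term for $\iota$ is the difference of the two faces in direction $\iota$, with one factor $-1$ for each $\kappa\in J$ such that $\sigma(\kappa)>\sigma(\iota)$. Only $\iota=(1,p')$ and $\iota=(2,q')$ contribute, since otherwise $J\setminus\{\iota\}$ is not initial. For these two labels, the signs from the $\kappa$ in the same factor cancel against the twist. For $|x|=p'$ and $|y|=q'$, we obtain
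\[
d(x\otimes y)=(-1)^{\alpha}\,dx\otimes y+(-1)^{\beta}\,x\otimes dy,
\]
where $\alpha=\#\{l\leq q':\sigma_2(l)>\sigma_1(p')\}$ and $\beta=\#\{l\leq p':\sigma_1(l)>\sigma_2(q')\}$. The first term is absent if $p'=0$, and the second if $q'=0$. On the other hand, \eqref{eq:signs} gives
\[
s(p',q')=(-1)^{q'-\alpha}s(p'-1,q'),\qquad s(p',q')=(-1)^{\beta}s(p',q'-1).
\]
These equations say that $\Phi_\sigma$ is a chain map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
One implication is Lemma~\ref{lem:sufficient}. Conversely, suppose that $T_\sigma\simeq T_{\sigma'}$. Setting all but two variables equal to $[0]$ reduces us to $r=2$. Let $s$ and $s'$ be the two systems of signs, and fix $p$ and $q$ as in Lemma~\ref{lem:koszul}.

Suppose that $s(p,q)\neq0$, and put $K=K_\sigma(\bD_p,\bD_q)$. If $T_\sigma(\bD_p,\bD_q)$ were in $\Cat_{p+q-1}$, its universal map to $\nu K$ would factor through $\tau_{p+q-1}\nu K=\nu(K_{<p+q})$. The identity of $K$ would then factor through $K_{<p+q}$, which is impossible since $K_{p+q}=\bZ$. By Lemma~\ref{lem:koszul}(1), we conclude that $s'(p,q)\neq0$. By symmetry, $s$ and $s'$ have the same zeros.

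If both signs are non-zero, the equivalence induces a natural isomorphism $K_\sigma\cong K_{\sigma'}$ of functors $\Theta_p\times\Theta_q\to\mathscr A$. By Lemma~\ref{lem:linear}, it equals $\Phi_{\sigma'}^{-1}\Phi_\sigma$. So it multiplies the top basis element for $(\bD_p,\bD_q)$ by $s(p,q)s'(p,q)$. As it preserves positive chains, $s(p,q)=s'(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (1) is Theorem~\ref{thm:classification} with $m=n$. The lexicographic placement has all signs equal to $1$, and it computes the Gray tensor product by Proposition~\ref{prop:standard}. By induction on $p+q$, a placement has all signs equal to $1$ if and only if it satisfies the inequalities in (2). The space of equivalences is then contractible by Proposition~\ref{prop:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have $h(p)<v(q)$ whenever $p+q\leq n$. By Theorem~\ref{thm:B}, the space of equivalences $T_{(h,v)}\simeq\otimes_n$ is contractible. By adjunction and the Yoneda lemma, this is the space in the statement.
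\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Suppose that $\sigma$ computes the Gray tensor product. Put $p_i=n-1$ for odd $i$ and $p_i=1$ for even $i$. Then $p_i+p_{i+1}=n$, so every element of $\sigma_i(\ul{p_i})$ is smaller than every element of $\sigma_{i+1}(\ul{p_{i+1}})$. These $r$ non-empty sets are therefore disjoint. Hence $|L|\geq\sum p_i$, which is the stated number.

For even $r$, take $r/2$ consecutive blocks of $n$ directions, and place successive pairs of factors in successive blocks by $(h,v)$. For odd $r$, take $n-1$ directions followed by $(r-1)/2$ such blocks. Use the blocks for the factors $2,\dots,r$, and put $\sigma_1(p)=p$. In both cases the inequalities of Theorem~\ref{thm:B} hold, and the bound is attained.

Finally, let $r=2$ and $L=L_n$. For $1\leq p<n$, the set $\sigma_1(\ul p)$ lies below $\sigma_2(\ul{n-p})$. So these sets are $\{1,\dots,p\}$ and $\{p+1,\dots,n\}$, which forces $\sigma=(h,v)$.
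\end{proof}

\begin{example}
The functor $(-)_h$ preserves products, so the placement $(h,\dots,h)$ computes the cartesian product by Proposition~\ref{prop:standard}. For $n\geq2$, Theorem~\ref{thm:B} then shows that $T_\sigma$ is the cartesian product exactly when $\sigma_1(1)=\dots=\sigma_r(1)$.

Now let $r=2$. For $n=2$, the only sign that can vary is $s_{12}(1,1)$. Its three values give the Gray tensor product, its reverse and the cartesian product. For $n=3$, once $s_{12}(1,1)\neq0$, the signs $s_{12}(2,1)$ and $s_{12}(1,2)$ can be prescribed freely. So placements yield exactly $1+2\cdot3^2=19$ binary operations on $(\infty,3)$-categories, up to equivalence.
\end{example}

\end{document}
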